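\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ub}{\bar u}
\newcommand{\ut}{\tilde u}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\head}[1]{\vspace{3mm}\noindent\underline{\bf #1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TA1}{Theorem A1}
\newtheorem*{TA2}{Theorem A2}
\numberwithin{equation}{section}

\begin{document}
\title[Non-existence near compactons]{On the non-existence of solutions to the Rosenau--Hyman equation near compactons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $K(2,2)$ equation cannot be solved on any time interval when the datum is a generic smooth perturbation of a compacton, supported away from its edges. This holds for non-negative weak solutions, and for solutions of arbitrary sign in $H^s(\R)$, $s>3/2$. In particular, the equation is ill-posed in $H^2(\R)$.
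\end{abstract}

\maketitle

\section{Introduction}

This work is concerned with the local solvability of the initial value problem (IVP) for the $K(2,2)$ equation
\begin{equation}\label{RH}
\begin{cases}
\p_tu+\p_x(u^2)+\p_x^3(u^2)=0,\hskip10pt x\in\R,\ t>0,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Rosenau and Hyman \cite{RH} introduced this model and discovered its compactly supported traveling waves $Q_c(x-ct)$, the \emph{compactons},
\begin{equation}\label{compacton}
Q_c(x)=\frac{4c}{3}\sin^2\Big(\frac x4\Big)\,1_{[0,4\pi]}(x),\hskip15pt c>0.
\end{equation}
Notice that $Q_c\in H^s(\R)$ if and only if $s<5/2$.

The stability and the collisions of these waves have been the subject of many numerical studies. Behind them lies a more basic question: does \eqref{RH} have a local solution, in some class containing the compactons, for data close to $Q_c$? The difficulty is that the coefficient $2u$ of $\p_x^3u$ vanishes at the edges of the support.

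Let us review what is known. Ambrose and Wright \cite{AW} proved that sufficiently regular solutions of degenerate equations of this kind preserve their sign and the measure of their support, and pointed out the lack of an existence theory. Zilburg and Rosenau \cite{ZR} showed that smooth, non-negative, compactly supported solutions must lose regularity in finite time. Ambrose, Simpson, Wright and Yang \cite{ASWY} gave numerical evidence that \eqref{RH} is ill-posed in $H^2$, and proved this for the related equation $\p_tu=2u\p_x^3u$. For a Hamiltonian variant of the Rosenau--Hyman equations, Germain, Harrop-Griffiths and Marzuola \cite{GHM} obtained local existence and uniqueness under a decay condition at the edges which excludes the compactons. The result closest to ours is due to Jeong and Oh \cite{JO}. Using wave packets which travel towards a zero of the solution, they proved non-existence for a family of equations including \eqref{RH}, in spaces of high regularity to which $Q_c$ does not belong. As far as we know, both the question above and the ill-posedness in $H^2$ have remained open.

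We shall answer the question in the negative. Our point of departure is the one-sided propagation of regularity found by Isaza, Linares and Ponce \cite{ILP}, in the quasilinear form obtained by Linares, Ponce and Smith.

\begin{TA1}[\cite{LPS}]
Let $a,b\in C^\infty(\R^3)$, with $a>0$ and $b$ non-increasing in its last variable. Let $u\in L^\infty([0,T]:H^m(\R))$, $m\ge7$, be the local solution of
\[
\p_tu+a(u,\p_xu,\p_x^2u)\,\p_x^3u+b(u,\p_xu,\p_x^2u)=0
\]
with datum $u_0\in H^m(\R)$. If $u_0\in H^n((x_0,\infty))$ for some $x_0$ and some integer $n>m$, then $u(\cdot,t)\in H^n((x_1,\infty))$ for all $x_1\in\R$ and $t\in(0,T)$.
\end{TA1}

Thus high frequencies escape to the left with unbounded speed. The proof combines Kato's smoothing identity \cite{Ka} with the gauge of Craig, Kappeler and Strauss \cite{CKS}. One uses a weight which vanishes on a left half-line and is adapted to the leading coefficient, so that the top order flux has a sign. We shall use weights of this type which vanish exactly up to the trailing edge of the compacton. They show that high frequencies leave through that edge at once, and that in doing so they carry negative mass with them.

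To state our results we need a notion of solution. We call $u$ a \emph{weak solution} of \eqref{RH} on $[0,T]$ if
\begin{equation}\label{class}
u\in L^\infty(\R\times[0,T]),\hskip15pt \p_x(u^2)\in L^1_{\rm loc}(\R\times[0,T]),
\end{equation}
and for all $\zeta\in C_0^\infty(\R\times[0,T))$
\[
\int_0^T\!\!\int\big(u\,\p_t\zeta+u^2(\p_x\zeta+\p_x^3\zeta)\big)\,dxdt+\int u_0\,\zeta(x,0)\,dx=0.
\]
The compactons are weak solutions, and so is any distributional solution in $L^\infty([0,T]:H^1(\R))$.

Given $c>0$ and a compact interval $K\subset(0,4\pi)$ of positive length, we define
\[
X=\{q\in C^\infty(\R):\ {\rm supp}\,q\subseteq K,\ \ Q_c+q>0\ \text{on}\ K\}.
\]
With the $C^\infty$ topology this is an open subset of a Fr\'echet space, and it contains $q=0$. Our main result is the following.

\begin{theorem}\label{thm1}
There is a dense $G_\delta$ set $\mathcal G\subset X$ such that, for every $q\in\mathcal G$ and every $T>0$, the IVP \eqref{RH} with $u_0=Q_c+q$ has
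\begin{itemize}
\item[(a)] no non-negative weak solution on $[0,T]$;
\item[(b)] no solution, of any sign, in $L^\infty([0,T]:H^s(\R))$ with $s>3/2$.
\end{itemize}
\end{theorem}

Since $Q_c\to0$ in $H^s(\R)$, $s<5/2$, as $c\downarrow0$, we obtain a strong form of the ill-posedness predicted in \cite{ASWY}.

\begin{corollary}
Let $3/2<s<5/2$. Every neighborhood in $H^s(\R)$ of the origin, or of a compacton, contains a non-negative compactly supported datum for which \eqref{RH} has no solution in $L^\infty([0,T]:H^s(\R))$, for any $T>0$.
\end{corollary}

Part (b) of Theorem \ref{thm1} follows from part (a) and the next theorem, a low regularity version of the positivity results in \cite{AW}.

\begin{theorem}\label{thm2}
Let $u\in L^\infty([0,T]:H^s(\R))$, $s>3/2$, be a weak solution of \eqref{RH}. If $u_0\ge0$, then $u\ge0$.
\end{theorem}

The estimate on which Theorem \ref{thm1} rests also has a positive consequence.

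\begin{theorem}\label{thm3}
The only non-negative weak solution of \eqref{RH} with $u_0=Q_c$ is $Q_c(x-ct)$. Consequently, there is no other solution with this datum in $L^\infty([0,T]:H^s(\R))$, $s>3/2$.
\end{theorem}

\head{Remarks.}
{\em
\begin{enumerate}
\item In Theorem \ref{thm1}(a) the solution is not assumed to be continuous, to have compact support, or to satisfy an energy inequality.
\item The data in Theorem \ref{thm1} agree with $Q_c$ near both edges. Hence solvability cannot be restored by imposing local compatibility conditions there, as long as $Q_c$ satisfies them.
\item If $u^2$ is replaced by $|u|u$ in \eqref{RH} and \eqref{class}, the non-negative solutions do not change. So for $q\in\mathcal G$ any weak solution of the modified equation takes negative values at arbitrarily small times.
\item We do not exclude sign-changing solutions which are rougher than those in {\rm(b)}, and we do not treat the other $K(m,n)$ equations. The numerical values in \eqref{AB} below depend on the nonlinearity being quadratic.
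\end{enumerate}
}

The paper is arranged as follows. Theorem \ref{thm2} is proved in Section 2. Section 3 contains the weighted estimate for weak solutions and the proof of Theorem \ref{thm3}. In Section 4 we study the linearized equation, and in Section 5 we prove Theorem \ref{thm1}.

\section{Preservation of the sign}

\head{Proof of Theorem \ref{thm2}.}
\vspace{2mm}

We may assume that $\sigma=s-1\in(1/2,1)$. Let $f=u^2$ and $g=u_-^2$, where $u_-=\max(-u,0)$. Then $f\in L^\infty([0,T]:H^s)$ and $\p_tu\in L^\infty([0,T]:H^{-3/2})$. We claim that
\begin{equation}\label{pairing}
g\in L^\infty([0,T]:H^{3/2})\hskip10pt\text{and}\hskip10pt\langle\p_tu,g\rangle=0\ \ \text{for a.e. }t.
\end{equation}

Fix $t$ and set
\[
\Omega=\{x:u(x,t)<0\},\hskip10pt \rho=\p_xf,\hskip10pt \rho_1=\rho\,1_\Omega=\p_xg,\hskip10pt \rho_2=\rho-\rho_1.
\]
The function $\rho=2u\p_xu$ is continuous and vanishes on $\p\Omega$. For $y>0$ let $\omega_y(x)$ be the oscillation of $\rho$ on $J=[x,x+y]$. By the fractional Morrey inequality,
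\[
\omega_y(x)^2\le Cy^{2\sigma-1}\int_J\int_J\frac{|\rho(x')-\rho(x'')|^2}{|x'-x''|^{1+2\sigma}}\,dx'dx''.
\]
Integrating in $x$ we get $\|\omega_y\|_2\le Cy^\sigma\|f\|_{H^s}$.

If exactly one of the points $x$, $x+y$ lies in $\Omega$, then $\rho$ has a zero in $J$, so $|\rho|\le\omega_y(x)$ on $J$. Hence, in all cases,
\[
|\rho_1(x+y)-\rho_1(x)|\le\omega_y(x),\hskip15pt|\rho_2(x+y)\rho_1(x)|\le\omega_y(x)^2.
\]
As $\sigma>1/2$, the first inequality bounds $\rho_1$ in $H^{1/2}$, which is the first part of \eqref{pairing}. Using both inequalities,
\[
\begin{split}
\langle\p_x\rho,\rho_1\rangle&=\lim_{y\downarrow0}\frac1y\int(\rho(x+y)-\rho(x))\rho_1(x)\,dx\\
&=\lim_{y\downarrow0}\frac1y\int\Big(\rho_2(x+y)\rho_1(x)-\frac12|\rho_1(x+y)-\rho_1(x)|^2\Big)dx=0.
\end{split}
\]
Thus $\langle\p_x^3f,g\rangle=0$. Also $\int g\,\p_xf=\int g\,\p_xg=0$, and \eqref{pairing} follows.

We finish with the convexity argument of Alt and Luckhaus \cite{AL}. Extend $u$ by $u_0$ for $t<0$. For $h>0$ one has
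\[
\tfrac13u_-^3(t)-\tfrac13u_-^3(t-h)\le-g(t)\,(u(t)-u(t-h)).
\]
Since $u_0\ge0$, integration gives
\[
\frac1{3h}\int_{t_1-h}^{t_1}\int u_-^3\,dxdt\le-\int_0^{t_1}\Big\langle\frac{u(t)-u(t-h)}h,g(t)\Big\rangle dt.
\]
By \eqref{pairing} the right hand side tends to zero as $h\downarrow0$. Therefore $u_-(t_1)=0$ for a.e. $t_1$. \qed

\section{Weighted energy estimates}

If $u$ solves the equation in \eqref{RH}, so does $\mu u(x,\mu t)$, $\mu>0$. Hence from now on we take $c=6$. We write
\[
I=(0,4\pi),\hskip10pt d(x)={\rm dist}(x,\R\setminus I),\hskip10pt Q=Q_6=8\sin^2(x/4)\,1_I.
\]
Then
\begin{equation}\label{Q}
(\p_x^2+1)Q^2=6Q,\hskip10pt Q=\tfrac12d^2+O(d^4),\hskip10pt Q\le\tfrac12d^2,
\end{equation}
and $Q'\le2Q/x$ on $I$. We work in the frame moving with speed $6$, in which the equation reads
\begin{equation}\label{moving}
\p_tu-6\p_xu+(\p_x^3+\p_x)(u^2)=0
\end{equation}
and $Q$ is a stationary solution.

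\head{The mass function.}
\vspace{2mm}

Let $u\ge0$ be a weak solution with compactly supported datum. We use its representative which is weak-$*$ continuous in time. Testing \eqref{moving} with $\psi={\rm sech}(\mu(x-y))$, and using that $|\psi'|+|\psi'''|\le C_\mu\psi$, we find
\[
\frac d{dt}\int u\psi\,dx\le C_\mu(6+\|u\|_\infty)\int u\psi\,dx.
\]
Hence, uniformly on $[0,T]$,
\begin{equation}\label{tails}
\int_y^{y+1}u(x,t)\,dx=O(e^{-\mu|y|})\hskip15pt\text{for every }\mu>0.
\end{equation}
It follows that the mass $M=\int u\,dx$ is conserved. Moreover, the continuous function $W(x,t)=\int_{-\infty}^xu(y,t)\,dy$ satisfies
\begin{equation}\label{W}
0\le W\le M,\hskip15pt\cN(W)\equiv\p_tW-6\p_xW+(\p_x^2+1)(\p_xW)^2=0.
\end{equation}

\head{A priori estimate.}
\vspace{2mm}

Fix $d_0\in(0,1)$ with $d\ge2d_0$ on $K$. By a \emph{background} we mean a function $\ub$ on $\R\times[0,T_0]$ such that $\ub-Q$ is smooth and vanishes for $x\notin K$, and $\ub>0$ for $x\in I$. It need not solve \eqref{moving}. A background is comparable to $d^2$, and we can fix $\lambda\ge1$ such that
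\begin{equation}\label{lambda}
\p_x\ub\le\Big(\frac2x+\lambda\Big)\ub\hskip15pt\text{on }I\times[0,T_0].
\end{equation}
Our weights are
\[
\vp_p(x)=x_+^p\,e^{\lambda x}.
\]
Near the trailing edge $\vp_p$ is comparable to the power $\ub^{p/2}$ of the leading coefficient. So it acts both as the gauge and as the one-sided cut-off in \cite{LPS}. We apply it to the difference between a weak solution and a regular function, as in the relative entropy method \cite{Da}.

\begin{proposition}\label{prop1}
Given a background $\ub$ and $p\in(2,3)$, there exist $\eta,C>0$ with the following property. Let $[t_0,t_1]\subseteq[0,T_0]$ and let $u$, $W$, $M$ be as above on $[0,t_1]$. Let $V$ be a Lipschitz function on $\R\times[t_0,t_1]$ such that $\ut=\p_xV$ has two bounded $x$-derivatives and
\begin{equation}\label{adm}
\begin{split}
{\rm(i)}\hskip15pt&|\ut-\ub|\le\eta d^2,\hskip10pt|\p_x\ut-\p_x\ub|\le\eta d,\\
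{\rm(ii)}\hskip15pt&V\le(1/6+\eta)\,x^3\hskip10pt\text{for }0\le x\le d_0,\\
{\rm(iii)}\hskip15pt&V=M\hskip10pt\text{for }x\ge4\pi.
\end{split}
\end{equation}
Then $e=W-V$ satisfies
\begin{equation}\label{stab}
\begin{split}
\sup_{[t_0,t_1]}\int\vp_pe^2\,dx&+\int_{t_0}^{t_1}\!\!\int_Ix^{p-1}e^2\,dxdt\\
&\le C\int\vp_pe^2(x,t_0)\,dx+C\int_{t_0}^{t_1}\!\!\int_Ix^{p+1}\cN(V)^2\,dxdt.
\end{split}
\end{equation}
\end{proposition}

We stress that $\eta$ and $C$ do not depend on any norm of $u$.

\head{Proof of Proposition \ref{prop1}.}

\head{Step 1.} The energy identity.

Let $v=\p_xe=u-\ut$ and $D=u^2-\ut^2=2\ut v+v^2$. By \eqref{W},
\[
\p_te=6v-\p_x^2D-D-\cN(V).
\]
Take $\vp\in C_0^\infty(\R)$. We mollify this equation in $x$, multiply by $\vp$ times the mollification of $e$, and integrate by parts once. Since $v$ is bounded and $\p_xD\in L^1_{\rm loc}$, the mollification can be removed. This gives, in time-integrated form,
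\[
\frac12\frac d{dt}\int\vp e^2=-3\int\vp'e^2+\int(\vp v+\vp'e)\,\p_xD-\int\vp e\,(D+\cN(V)).
\]
Because $u\ge0$ we have $u^3=(u^2)^{3/2}$, so $u\,\p_x(u^2)=\frac23\p_x(u^3)$. Therefore
\[
\begin{split}
v\,\p_xD&=\p_x\big(\tfrac23u^3-\ut u^2+\tfrac13\ut^3\big)+v^2\p_x\ut\\
&=\p_x\big(\ut v^2+\tfrac23v^3\big)+v^2\p_x\ut.
\end{split}
\]
Integrating by parts again we arrive at
\begin{equation}\label{id0}
\begin{split}
\frac12\frac d{dt}\int\vp e^2+3\int\vp'e^2&+\int\Big(\vp'\,\frac{4\ut+5u}3-\vp\,\p_x\ut\Big)v^2\\
&+\int(\vp''+\vp)\,eD=-\int\vp e\,\cN(V).
\end{split}
\end{equation}
For $x\ge4\pi$ one has $v=u$, $e=-\int_x^\infty u$ and $\cN(V)=0$. Hence, by \eqref{tails}, the identity \eqref{id0} extends to the $C^2$ weight $\vp=\vp_p$. Writing $eD=\ut\,\p_x(e^2)+ev^2$, we obtain
\begin{equation}\label{id}
\frac12\frac d{dt}\int\vp e^2+\int_0^\infty(Ae^2+Bv^2)=-\int_I\vp e\,\cN(V),
\end{equation}
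where
\[
A=3\vp'-\p_x\big((\vp''+\vp)\ut\big),\hskip10pt
B=\vp'\,\frac{4\ut+5u}3-\vp\,\p_x\ut+(\vp''+\vp)\,e.
\]

\head{Step 2.} The region near the trailing edge.

For $0<x\le d_0$, (i) gives
\[
\ut=\tfrac12x^2(1+O(\eta+x)),\hskip15pt\p_x\ut=x(1+O(\eta+x)).
\]
The last term in $B$ comes from the nonlinearity and is not small. However, $\vp''+\vp>0$, and $W\ge0$ together with (ii) gives $e\ge-(1/6+\eta)x^3$. Using also $u\ge0$, we get
\begin{equation}\label{AB}
\begin{split}
x^{1-p}A&\ge3p-\frac{p^2(p-1)}2-C(\eta+x)\\
&=\frac{p(p+2)(3-p)}2-C(\eta+x),\\
x^{-1-p}B&\ge\frac{2p}3-1-\frac{p(p-1)}6-C(\eta+x)\\
&=\frac{(p-2)(3-p)}6-C(\eta+x).
\end{split}
\end{equation}
Since $2<p<3$, there exist $x_0\in(0,d_0)$ and $c_0>0$ such that, for all small $\eta$,
\begin{equation}\label{near}
A\ge c_0x^{p-1},\hskip15pt B\ge0\hskip15pt\text{on }(0,x_0).
\end{equation}

\head{Step 3.} The region $x\ge x_0$.

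If $\eta$ is small enough, then $\ut\ge0$ and
\[
\vp\,\p_x\ut\le(p/x+\lambda)\vp\,\ut=\vp'\ut\hskip15pt\text{for }x\ge x_0.
\]
On $[x_0,4\pi-x_0]$ this follows from \eqref{lambda}, (i) and $p>2$. For larger $x$ it holds because $\p_x\ut\le0$.

By \eqref{adm} we have $M\le\int_I\ut\le C$, so $|e|\le C$. Also, for $x\ge x_0$, the function $\vp'$ is comparable to $\vp$ and $|\vp''|+|\vp'''|\le C\vp$. Thus $A\ge-C\vp$. Finally, $|v|\le u+\ut$ and Young's inequality give
\[
Bv^2\ge\tfrac13\vp'|v|^3-C\vp|e|v^2\ge-C\vp|e|^3\ge-C\vp e^2.
\]
Inserting these bounds and \eqref{near} in \eqref{id}, we find
\[
\frac12\frac d{dt}\int\vp e^2+c_0\int_Ix^{p-1}e^2\le C\int\vp e^2+C\int_Ix^p|e|\,|\cN(V)|.
\]
The Cauchy--Schwarz and Gronwall inequalities now yield \eqref{stab}. \qed

\head{Proof of Theorem \ref{thm3}.}
\vspace{2mm}

We apply Proposition \ref{prop1} with $\ub=Q$, $T_0=T$, $p=5/2$ and $V=\int_{-\infty}^xQ$. By \eqref{Q}, $\cN(V)=0$, so $W=V$ for $x\ge0$. In particular $W(0,t)=0$, and as $u\ge0$ we conclude that $u=0$ for $x<0$. Hence $u=Q$. The last assertion follows from Theorem \ref{thm2}. \qed

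\section{Linearized equation}

Let $\ub$ be a background and $a=2\ub$. The corresponding linearization of $\cN$ is
\[
\cL w=\p_tw-6\p_xw+(\p_x^2+1)(a\,\p_xw).
\]
The trace of $w$ at $x=0$ represents the mass which has crossed the trailing edge. We shall show that it cannot be small when the datum oscillates rapidly. In this section the implicit constants depend only on $\ub$ and $K$.

\begin{proposition}\label{prop2}
Let $w_0\in C^\infty(\R)$ be supported in $K$, with $\|w_0\|_{H^{10}}\le L$. There is a solution of $\cL w=0$ on $I\times[0,T_0]$ with $w(\cdot,0)=w_0$ such that
\begin{equation}\label{left}
|w|+|\p_tw|\lesssim L,\hskip15pt|\p_x^iw|\lesssim L\,d^{\,1-i},\hskip10pt i=1,2,3,
\end{equation}
and
\begin{equation}\label{right}
|\p_x^iw|\lesssim L\,d^{\,19/10-i}\hskip15pt\text{for }x\ge2\pi,\ \ i=0,\dots,3.
\end{equation}
Moreover, the trace $m(t)=w(0^+,t)$ satisfies, for $0<T\le T_0$,
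\begin{equation}\label{obs}
\|\p_xw_0\|_2^2\lesssim\frac1T\|w_0\|_2^2+\int_0^Tm^2(t)\,dt.
\end{equation}
\end{proposition}

To construct $w$ we use the following known fact about non-degenerate linear equations. It is a special case of the result of Akhunov \cite{Ak}; see also \cite{CKS}.

\begin{TA2}[\cite{Ak}]
Let $a_0,\dots,a_3$ be real functions on $\R\times[0,T_0]$, bounded together with all their derivatives. Assume that $\inf a_3>0$, and that $\int_0^x(a_2/a_3)\,dy$ and its time derivative are bounded. Then the equation $\p_tw+\sum_ja_j\p_x^jw=0$ has a solution in $C^\infty([0,T_0]:H^\infty(\R))$ for each datum in $H^\infty(\R)$.
\end{TA2}

\head{Proof of Proposition \ref{prop2}.}
\vspace{2mm}

A direct computation shows that if $\cL w=0$ and $h=a\,\p_xw$, then
\begin{equation}\label{law}
\p_t\big(a(\p_xw)^2+6w^2\big)=(\p_ta)(\p_xw)^2-12wh+\p_x\mathcal J,
\end{equation}
where
\[
\mathcal J=36w^2+12h\,\p_xw-12w\,\p_xh-2h\,\p_x^2h+(\p_xh)^2-h^2.
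\]

\head{Step 1.} Construction of the solution.

For $\nu>0$ choose a smooth positive function $a_\nu$, constant for large $|x|$, such that $a_\nu-a$ does not depend on $t$, vanishes for $x\in K$, and tends uniformly to zero as $\nu\downarrow0$. Let $\cL_\nu$ be the operator $\cL$ with $a_\nu$ in place of $a$. Here $a_2/a_3=2\p_x\log a_\nu$, so Theorem A2 provides a smooth solution of $\cL_\nu w=0$ with datum $w_0$.

The functions $w^j=\p_t^jw$, $0\le j\le3$, satisfy
\begin{equation}\label{wj}
\cL_\nu w^j=F^j\equiv-\sum_{i<j}\binom ji(\p_x^2+1)\big(\p_t^{j-i}a\;\p_xw^i\big),
\end{equation}
and $F^j$ is supported in $K$. Define
\[
E_j=\int\big(a_\nu(\p_xw^j)^2+6(w^j)^2\big)\,dx.
\]
Since $|\p_ta|\lesssim a_\nu$, the computation leading to \eqref{law} gives
\[
E_j'\lesssim E_j+\|F^j\|_{H^1}^2\lesssim E_j+\sum_{i<j}\|w^i\|_{H^4(K)}^2.
\]
On $K$, \eqref{wj} is a third order differential equation in $x$ whose leading coefficient is bounded below. Hence
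\[
\|w^i\|_{H^4(K)}\lesssim\|w^{i+1}\|_{H^1(K)}+\|w^i\|_{L^2(K)}+\sum_{l<i}\|w^l\|_{H^4(K)}.
\]
By induction $E_j'\lesssim E_0+\dots+E_j$. Since $E_j(0)\lesssim\|w_0\|^2_{H^{3j+1}}$, we conclude that $E_j\lesssim L^2$ for $j\le3$, uniformly in $\nu$.

We now take a weak limit as $\nu\downarrow0$, keeping the same notation. The limit has datum $w_0$, and for a.e. $t$
\begin{equation}\label{Ej}
\int_\R(w^j)^2\,dx+\int_Ia\,(\p_xw^j)^2\,dx\lesssim L^2,\hskip15pt j\le3.
\end{equation}
The limit $h^j$ of $a_\nu\p_xw^j$ equals $a\,\p_xw^j$ on $I$ and vanishes outside $I$. Moreover,
\begin{equation}\label{limit}
w^{j+1}-6\p_xw^j+(\p_x^2+1)h^j=F^j\hskip15pt\text{on }\R,\ \ j\le2.
\end{equation}
As before, this bounds $w^j$, $j\le2$, in $H^4$ of each compact subinterval of $I$ by a multiple of $L$. For $x>4\pi$ the equation is $\p_tw=6\p_xw$ with zero datum, so $w=0$ there.

\head{Step 2.} Behavior at the edges.

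We fix $t$ and use $d\in(0,d_0)$ as the variable near either edge. There $a=2Q$ and $F^j=0$, so \eqref{limit} becomes
\[
(h^j)''+(1-6/a)\,h^j=-w^{j+1}.
\]
By \eqref{Q}, the homogeneous equation has the solutions
\[
h_+=|QQ'|,\hskip15pt h_-=h_+\int_d^{d_0}h_+^{-2},
\]
which behave like $d^3$ and $d^{-2}$ as $d\downarrow0$. Suppose that $|w^{j+1}|\lesssim Ld^{\,\beta}$ with $-1/2\le\beta<1$. Then
\[
h^j=h_-\int_0^dh_+w^{j+1}+h_+\int_d^{d_0}h_-w^{j+1}+\frac{h^j(d_0)}{h_+(d_0)}\,h_+.
\]
No further multiple of $h_-$ can appear, because $h^j\in L^2$. This formula and the equation give $|\p_x^ih^j|\lesssim Ld^{\,2+\beta-i}$ for $i\le2$. Dividing by $a$, we have shown that for $j\le2$
\begin{equation}\label{gain}
|w^{j+1}|\lesssim Ld^{\,\beta}\hskip8pt\Longrightarrow\hskip8pt|\p_x^iw^j|\lesssim Ld^{\,1+\beta-i},\hskip10pt i=1,2,3.
\end{equation}

From \eqref{Ej} and the Cauchy--Schwarz inequality, $|w^j|\lesssim Ld^{-1/2}$ for $j\le3$. By \eqref{gain} with $\beta=-1/2$ and an integration, $|w^j|\lesssim L$ for $j\le2$. So \eqref{gain} applies with $\beta=0$ and $j=0,1$. This proves \eqref{left}, and it shows that $h^j$ and $\p_xh^j$ tend to zero at the edges for $j=0,1$.

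By \eqref{limit}, the function $6w^j-\p_xh^j$ is continuous across $x=4\pi$, and it vanishes to the right of this point. Hence $w^j(4\pi^-,t)=0$ for $j=0,1$. In particular $|w^1|\lesssim Ld$ near that edge. Now \eqref{gain} with $j=0$ and $\beta=9/10$ gives \eqref{right}.

\head{Step 3.} Lower bound for the trace.

We compare the energy law with a smoothing estimate, as Rosier \cite{Ro} did for the KdV equation on an interval. Let
\[
E(t)=\int_I\big(a(\p_xw)^2+6w^2\big)\,dx.
\]
By Step 2, $\mathcal J(0^+,t)=36m^2(t)$ and $\mathcal J(4\pi^-,t)=0$. So \eqref{law} implies
\begin{equation}\label{loss}
E(0)\le E(t)+C\int_0^tE(t')\,dt'+36\int_0^tm^2(t')\,dt'.
\end{equation}

Next we multiply the equation by $\vp w$, with $\vp=\vp_1=xe^{\lambda x}$, and integrate over $I$. All boundary terms vanish by \eqref{left}, \eqref{right} and $\vp(0)=0$. We obtain the linear version of \eqref{id},
\[
\begin{split}
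\frac12\frac d{dt}\int_I\vp w^2&+\int_I\Big(3\vp'-\p_x\big((\vp''+\vp)\ub\big)\Big)w^2\\
&+\int_I(3\vp'\ub-\vp\,\p_x\ub)(\p_xw)^2=0.
\end{split}
\]
Since $\ub+|\p_x\ub|\lesssim x$, the coefficient of $w^2$ in the second integral is at least $3-C\vp$. By \eqref{lambda}, the coefficient of $(\p_xw)^2$ is at least $\vp\ub/x\ge\ub$. Gronwall's inequality yields the smoothing estimate
\[
\int_0^{T_0}E(t)\,dt\lesssim\|w_0\|_2^2.
\]
Finally we average \eqref{loss} over $t\in[0,T]$ and use that $E(0)\gtrsim\|\p_xw_0\|_2^2$. This gives \eqref{obs}. \qed

\section{Non-existence of solutions}

\head{Proof of Theorem \ref{thm1}.}
\vspace{2mm}

By Theorem \ref{thm2} it suffices to prove (a). For $T>0$ let $\mathcal O_T$ be the interior of the set of $q\in X$ for which there is no non-negative weak solution on $[0,T]$ with datum $Q+q$. We shall show that $\mathcal O_T$ is dense in $X$. The result then follows from Baire's theorem, with $\mathcal G=\bigcap_{n\ge1}\mathcal O_{1/n}$.

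Thus we fix $T>0$, $q_*\in X$ and $l\in\Z^+$, and look for elements of $\mathcal O_T$ arbitrarily close to $q_*$ in $C^l$.

\head{Step 1.} The background.

Consider
\[
\overline W(x,t)=\int_{-\infty}^x(Q+q_*)\,dy+Z(x,t),\hskip15pt Z(\cdot,0)=0.
\]
By \eqref{Q}, the equation $\cN(\overline W)=0$ is equivalent to
\[
\p_tZ=6\theta-(\p_x^2+1)(2Q\theta+\theta^2),\hskip15pt\theta=q_*+\p_xZ.
\]
This determines recursively all the Taylor coefficients of $Z$ at $t=0$. They are smooth and supported in $K$. By Borel's lemma there is a smooth $Z$ with these coefficients which vanishes for $x\notin K$. With this choice
\begin{equation}\label{flat}
\|\cN(\overline W)(t)\|_\infty\le C_n\,t^n\hskip15pt\text{for all }n\in\Z^+,\ \ 0\le t\le1,
\end{equation}
and $\ub=\p_x\overline W$ is a background on some interval $[0,T_0]$.

\head{Step 2.} The perturbation.

Fix an integer $N\ge\max(400,l+2)$ and a non-zero smooth function $b$ supported in $K$. For large $k$ we set
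\[
\ep=k^{-N},\hskip12pt L=k^{10},\hskip12pt\tau=k^{-11},\hskip12pt\delta=(k\ep L)^{1/3}.
\]
From now on the implicit constants may depend on $\overline W$, $b$ and $N$, but not on $k$.

Let $w$ be the solution given by Proposition \ref{prop2} for $w_0=\pm b(x)\cos kx$, so that $\|w_0\|_{H^{10}}\lesssim L$. From \eqref{obs} we get $\int_0^{1/k}m^2\,dt\gtrsim k^2$ for large $k$. Hence we can choose the sign so that $m(t_*)\le-2$ for some $t_*\in[0,1/k]$. Since $|m'|\lesssim L$,
\begin{equation}\label{negative}
m(t)\le-1\hskip15pt\text{for }t\in[t_*,t_*+2\tau]\subset[0,2/k].
\end{equation}

Consider the data
\begin{equation}\label{data}
u_0=Q+q_*+\ep\,\p_xw_0+r,
\end{equation}
where $r$ is smooth, ${\rm supp}\,r\subseteq K$ and $\|r\|_{C^2}<\ep^2$. We claim that, for large $k$, none of them has a non-negative weak solution on $[0,2/k]$. This implies that $q_*+\ep\,\p_xw_0\in\mathcal O_T$. As $\|\ep\,\p_xw_0\|_{C^l}\lesssim1/k$, the theorem will follow.

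Suppose then that $u\ge0$ is such a solution, and let $W$ be its mass function. The constants below do not depend on $r$ or $u$.

\head{Step 3.} Two comparison functions.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
\[
z_1=\chi(d/\delta)\,w,\hskip20pt z_2=z_1+\big(1-\chi(x/\delta)\big)\,m(t),
\]
where $z_1$ is extended by zero outside $I$, and
\[
V_j=\overline W+\int_{-\infty}^xr\,dy+\ep z_j,\hskip15pt e_j=W-V_j,\hskip15pt j=1,2.
\]
We use $V_1$ for $t\in[0,2/k]$, and $V_2$ only for $t\in[t_*,t_*+2\tau]$. The second one is more accurate, but it satisfies (ii) in \eqref{adm} only while $m\le0$.

Let us check \eqref{adm}. By \eqref{left} we have $|\p_x^iz_j|\lesssim L\delta^{-i}$ for $0\le i\le3$, and $\p_xz_j=0$ where $d\le\delta$. Since $\ep L=\delta^3/k$, (i) holds with $\eta=O(1/k)$. For $0\le x\le d_0$ we have $V_j\le x^3/6+\ep z_j$. Here $\ep z_j\lesssim x^3/k$ if $x\ge\delta$, while $z_j\le0$ if $x\le\delta$, by \eqref{negative}. So (ii) holds with $\eta=O(1/k)$. Condition (iii) follows from \eqref{data}.

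Next we estimate the residuals. By \eqref{flat} and the bound on $r$,
\[
\cN(V_j)=\ep\,\cL z_j+\ep^2(\p_x^2+1)(\p_xz_j)^2+O(\ep^2).
\]
We use that $|\p_x^ia|\lesssim d^{2-i}$ for $i\le2$ and that $\ep L\le\delta^3$, and we distinguish three regions.

For $0<x\le2\delta$ we have $z_2=m+\chi(x/\delta)(w-m)$ and $|w-m|\lesssim Lx$. Thus $|\p_x^iz_2|\lesssim L\delta^{1-i}$ for $i=1,2,3$. As $|\p_tz_j|\lesssim L$, it follows that
\[
|\cN(V_1)|\lesssim\ep L\,\delta^{-1},\hskip20pt|\cN(V_2)|\lesssim\ep L.
\]
Where $d\ge2\delta$ we have $z_j=w$, so $\cL z_j=0$. By \eqref{left} and \eqref{right},
\[
|\cN(V_j)|\lesssim\ep^2L^2\big(x^{-2}+(4\pi-x)^{-1/5}\big).
\]
For $4\pi-2\delta\le x<4\pi$, the term $\cL z_j=[\cL,\chi(d/\delta)]w$ contains no time derivatives, and \eqref{right} gives
\[
|\cN(V_j)|\lesssim\ep L\,\delta^{9/10}.
\]

Setting $\Theta=\ep^2L^2\delta^{11/4}$ and adding the three contributions, we obtain
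\begin{equation}\label{res}
\begin{split}
\int_Ix^{15/4}\cN(V_1)^2\,dx&\lesssim\ep^2L^2\big(\delta^{11/4}+\delta^6+\delta^{14/5}\big)\lesssim\Theta,\\
\int_Ix^{13/4}\cN(V_2)^2\,dx&\lesssim\ep^2L^2\big(\delta^{17/4}+\delta^6+\delta^{14/5}\big)\lesssim\Theta.
\end{split}
\end{equation}

\head{Step 4.} Two applications of the weighted estimate.

First we use Proposition \ref{prop1} on $[0,2/k]$, with $V=V_1$ and $p=11/4$. Since $e_1(\cdot,0)=0$, \eqref{res} gives
\[
\sup_{[0,2/k]}\int\vp_{11/4}\,e_1^2\,dx+\int_0^{2/k}\!\!\int_Ix^{7/4}e_1^2\,dxdt\lesssim\Theta.
\]
We have $\vp_{9/4}\lesssim x^{7/4}$ on $I$, and $\vp_{9/4}\le\vp_{11/4}$ for $x\ge4\pi$. Hence there is $t_0\in[t_*,t_*+\tau]$ such that
\[
\int\vp_{9/4}\,e_1^2(x,t_0)\,dx\lesssim\Theta/\tau.
\]
The difference $e_2-e_1$ is $O(\ep L)$ and vanishes for $x\ge2\delta$. Its contribution to this integral is $O(\ep^2L^2\delta^{13/4})$, so the same bound holds for $e_2(\cdot,t_0)$.

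Now we use Proposition \ref{prop1} on $[t_0,t_0+\tau]$, with $V=V_2$ and the smaller exponent $p=9/4$. Together with \eqref{res} it gives
\begin{equation}\label{upper}
\int_{t_0}^{t_0+\tau}\!\!\int_Ix^{5/4}e_2^2\,dxdt\lesssim\Theta/\tau.
\end{equation}

\head{Step 5.} The contradiction.

Let $t\in[t_0,t_0+\tau]$ and $0<x<\ep^{1/3}$. As $\ep^{1/3}<\delta$, \eqref{negative} shows that
\[
V_2(x,t)\le\frac{x^3}6+\ep\,m(t)\le-\frac\ep2.
\]
But $W\ge0$, so $e_2\ge\ep/2$ in this region. Thus the left hand side of \eqref{upper} is at least a constant times $\tau\,\ep^2\,\ep^{3/4}$. Recalling that $\delta^3=\ep k^{11}$, we conclude that
\[
1\lesssim\tau^{-2}L^2\,\delta^{11/4}\,\ep^{-3/4}\le k^{53}\,\ep^{1/6}=k^{53-N/6}.
\]
Since $N\ge400$, this is false for large $k$. This proves the claim in Step 2 and completes the proof of Theorem \ref{thm1}. \qed

\end{document}
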